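\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}}

\newcommand{\qed}{\hfill\mbox{\rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\BBW}{{\mathbb W}}
\newcommand{\BBS}{{\mathbb S}}
\newcommand{\bfW}{{\mathbf W}}
\newcommand{\bfL}{{\mathbf L}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{{\mathbf e}}
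\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\title{Iterated invariance principle and homogenisation for horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an iterated invariance principle for the horocycle flow on any compact
hyperbolic surface, and deduce homogenisation of fast-slow systems with general smooth
coefficients, for every initial condition and with an error estimate.
The fast flow has zero entropy and nonintegrable correlations, and the limiting noise is
not a semimartingale. Nevertheless the drift correction is given by the same formula as
for chaotic systems. The proof rests on a criterion that needs no martingales and that
applies also to skew-shifts.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $h_t$ be a flow preserving a probability measure $\mu$ on $\Lambda$, and consider the
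fast-slow system
\begin{equation}\label{eq:intro}
\dot x=a(x,h_{t/\eps^2}y)+\eps^{-1}b(x,h_{t/\eps^2}y),\qquad
\int_\Lambda b(x,y)\,d\mu(y)=0 .
\end{equation}
Homogenisation is the problem of describing $x$ as $\eps\to0$. For many chaotic flows the
limit is a stochastic differential equation~\cite{Dolgopyat04,MS11,KM16,KM17}.
Kelly \& Melbourne~\cite{KM16,KM17} used rough paths~\cite{Lyons98,FH} to reduce the
problem to moment bounds and an iterated weak invariance principle (WIP). Their limit is a
Stratonovich equation with drift
\begin{equation}\label{eq:drift}
\tilde a=\int_\Lambda a(\cdot,y)\,d\mu(y)+
\frac12\int_0^\infty\!\!\int_\Lambda\big[b(\cdot,y),b(\cdot,h_ty)\big]\,d\mu(y)\,dt .
\end{equation}
Later work asked how little mixing is needed~\cite{CFKMZ,FV,GM}. In particular, Galton \&
Melbourne~\cite{GM} proved the iterated WIP for noninvertible maps under the $L^1$ Gordin
criterion, which is a form of summable decay of correlations, and for invertible maps
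under a slightly stronger criterion. Past the threshold of summability, intermittent maps
lead to equations driven by stable processes~\cite{CFKM}. These results all concern
chaotic fast dynamics.

Here we treat fast dynamics that is not chaotic. Our main example is the horocycle flow
on a compact hyperbolic surface. Its correlations are in general not integrable. Its
entropy is zero, so there are no nonzero stationary martingale differences and Gordin's
method is unavailable. Its ergodic integrals are well
understood~\cite{Burger,FF,BF,Ravotti}: Bufetov \& Forni~\cite{BF} showed that they are
approximated by certain self-similar H\"older cocycles. But this does not determine the slow
motion. At the diffusive scale the cocycles have H\"older exponent $\frac12$, just outside
the range of Young integration, and a $\frac12$-H\"older path need not carry any
time-translation invariant L\'evy area~\cite{CF}.

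We solve the homogenisation problem for these flows. Suppose for the moment that the
Laplacian on the surface has no eigenvalue in $(0,\frac14]$. Then for general smooth $a$
and $b$ and for \emph{every} $y$, the solution of~\eqref{eq:intro} stays within
$O(\eps^\kappa)$, on bounded time intervals, of the solution of a rough differential equation
\[
dX=\tilde a(X)\,dt+B(X,\circ\,dt).
\]
Here $B$ is an explicit combination of Bufetov--Forni cocycles, the integral is a pathwise
version of the Stratonovich integral, and $\tilde a$ is given by~\eqref{eq:drift}. The
noise $B$ depends on $\eps$ and $y$ only through a point of a torus and a point on the
geodesic through $y$. For random $y$ this gives convergence in law along subsequences, and in
general subsequences cannot be avoided. Surfaces with small eigenvalues are covered too,
with a different scaling.

There are two new ingredients. The first is a criterion under which the iterated
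integrals are asymptotically a continuous function of the ergodic integrals, so that any
WIP, whatever its limit, implies an iterated WIP. It asks that the area spanned by two
consecutive blocks of an orbit equidistributes at every scale. The second is an
approximate time-reversal symmetry of the horocycle flow. It makes the antisymmetric part
of the correlations integrable, and this is why~\eqref{eq:drift} survives.

The closest earlier work that we know is by Cellarosi \& Selk~\cite{CS}. Using theta
functions, they constructed a rough path above the scaling limit of quadratic Weyl sums
with random frequency, and showed that this limit is not a semimartingale. We
borrow the regularised area from Russo \& Vallois~\cite{RV}, the treatment of ergodic
integrals from Ratner, Burger and Ravotti~\cite{Ratner,Burger,Ravotti}, and the use of
observables with values in a space of vector fields from~\cite{KM17}.

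Section~\ref{sec:crit} contains the general criterion, and Section~\ref{sec:horo} the
iterated invariance principle for horocycle flows. Section~\ref{sec:ex} describes the limit
process and gives a second class of examples. The homogenisation theorem is in
Section~\ref{sec:fs}.

\vspace{-2ex}
\paragraph{Notation}
Tensor products of Banach spaces carry the projective norm, and
$p\wedge q=\frac12(p\otimes q-q\otimes p)$. The norm $|\cdot|_\infty$ is a supremum over
all points. For a function $f$ on $\Lambda$ we set $f_\ell=\int_0^\ell f\circ h_t\,dt$, and
for a path $w$ we set $w(s,t)=w(t)-w(s)$. The symbols $\ll$ and $O(\cdot)$ both mean
inequality up to a constant factor.

An $\alpha$-H\"older rough path on $[0,K]$ is a pair $(W,\BBW)$ with
$|W(s,t)|\ll|t-s|^\alpha$ and $|\BBW(s,t)|\ll|t-s|^{2\alpha}$ that satisfies Chen's
relation $\BBW(s,t)=\BBW(s,r)+\BBW(r,t)+W(s,r)\otimes W(r,t)$. The distance
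$d_\alpha$ between two of them is
\[
\sup_{0\le s<t\le K}\frac{|W(s,t)-W'(s,t)|}{|t-s|^\alpha}+
\sup_{0\le s<t\le K}\frac{|\BBW(s,t)-\BBW'(s,t)|}{|t-s|^{2\alpha}} .
\]
We fix $K\ge1$ and $\alpha\in(\frac13,\frac12)$ arbitrarily. Constants may depend on them,
but never on $T$ or on the initial condition.

\section{Abstract setting}
\label{sec:crit}

Let $h_t$ be a measurable flow preserving a probability measure $\mu$ on $\Lambda$. Let
$\cE$ be a separable Banach space and $v:\Lambda\to\cE$ a bounded measurable observable.
Define
\[
\Phi_\ell=v_\ell\wedge(v_\ell\circ h_\ell),\qquad
D(t)=\int_\Lambda v\wedge(v\circ h_t)\,d\mu,\qquad
E_\ell=\int_0^\ell\Big(1-\frac t\ell\Big)D(t)\,dt .
\]
Fix a normalisation $N:(0,\infty)\to(0,\infty)$ such that $N(\ell)/\sqrt\ell$ is
nondecreasing and equals $1$ for $\ell\le1$. Then $\rho_T=T/N(T)^2$ decreases to a limit
$\rho\in[0,1]$. The main case is $N(\ell)=\sqrt\ell$, $\rho=1$.

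We assume that there are $\eta\in(0,\frac12]$ and $E\in\cE\otimes\cE$ such that
\begin{align}
&|v_\ell|_\infty\ll N(\ell) && \text{for }\ell>0, \tag{H1}\label{H1}\\
&\Big|\frac1L\int_0^L\Phi_\ell\circ h_t\,dt-\int_\Lambda\Phi_\ell\,d\mu\Big|_\infty
\ll N(\ell)^2\Big(\frac\ell L\Big)^\eta && \text{for }0<\ell\le L, \tag{H2}\label{H2}\\
&|E_\ell-E|\ll\ell^{-\eta} && \text{for }\ell\ge1. \tag{H3}\label{H3}
\end{align}
For $T\ge1$ and $y\in\Lambda$, define $\bfW_T^y=(W_T^y,\BBW_T^y)$ by
\[
W_T^y(t)=\frac{v_{Tt}(y)}{N(T)},\qquad
\BBW_T^y(s,t)=\int_s^tW_T^y(s,r)\otimes dW_T^y(r).
\]
We often omit $y$. Call $W\in C([0,\infty),\cE)$ a \emph{limit path} if
$W_{T_n}^{y_n}\to W$ locally uniformly for some $T_n\to\infty$ and $y_n\in\Lambda$. For any
continuous path $w$ and $\delta>0$, the regularised area is
\[
A^\delta[w](s,t)=\frac1\delta\int_s^t w(s,r)\wedge w(r,r+\delta)\,dr .
\]

\begin{thm}\label{thm:crit}
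Assume \eqref{H1}--\eqref{H3}.
\begin{itemize}
\item[(a)] For every limit path $W$ and all $s\le t$, the limit
$A[W](s,t)=\lim_{\delta\to0}A^\delta[W](s,t)$ exists. Set
\[
\BBS[W](s,t)=\tfrac12W(s,t)\otimes W(s,t)+A[W](s,t),
\]
and let $\bfL[W]$ be the pair with components $W$ and $\BBS[W](s,t)+\rho(t-s)E$.
The pairs $\bfW_T^y$ and $\bfL[W]$ together form a bounded set of $\frac12$-H\"older rough
paths on $[0,K]$.
\item[(b)] There is $\kappa>0$ such that for all $T\ge1$, $y\in\Lambda$ and limit paths $W$,
\[
d_\alpha(\bfW_T^y,\bfL[W])\ll\vartheta^\kappa,\qquad
\vartheta=\sup_{[0,K+1]}|W_T^y-W|+T^{-1}+(\rho_T-\rho).
\]
\item[(c)] Let $T_n\to\infty$ and let $\nu_n$ be arbitrary probability measures on $\Lambda$.
Regard $W_{T_n}$ as a process on $(\Lambda,\nu_n)$. If $W_{T_n}\to_wW$ in
$C([0,\infty),\cE)$, then $W$ is almost surely a limit path and $\bfW_{T_n}\to_w\bfL[W]$
with respect to $d_\alpha$.
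\end{itemize}
\end{thm}

\begin{rmk}
When $W$ is a finite-dimensional Brownian motion, $\BBS[W]$ is the Stratonovich iterated
integral~\cite{RV}. So~(c) has the same form as the iterated WIP of~\cite{KM16}. The
hypotheses, however, are complementary to those of~\cite{KM16,GM}: the uniform
bound~\eqref{H1} with $N(\ell)=\sqrt\ell$ is typical of parabolic systems and not of
hyperbolic ones.
\end{rmk}

\subsection{Regularised areas}

For $t-s\le1$ we have $N(T(t-s))\le(t-s)^{1/2}N(T)$. Since
$W_T(s,t)=N(T)^{-1}v_{T(t-s)}\circ h_{Ts}$, it follows from~\eqref{H1} that
\begin{equation}\label{eq:hol}
|W_T(s,t)|\ll(t-s)^{1/2},\qquad 0\le s\le t\le K+1 .
\end{equation}
Limit paths satisfy the same bound. Write
\[
\BBW_T(s,t)=\tfrac12W_T(s,t)\otimes W_T(s,t)+A_T(s,t),\qquad
A_T(s,t)=\int_s^tW_T(s,r)\wedge dW_T(r).
\]

\begin{prop}\label{prop:double}
Let $w$ be a continuous path and let $p(r)=w(s,r)\wedge w(r,r+\delta)$. Then
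\begin{align*}
A^\delta[w](s,t)-A^{2\delta}[w](s,t)
&=\frac1{2\delta}\int_s^tw(r,r+\delta)\wedge w(r+\delta,r+2\delta)\,dr\\
&\qquad+\frac1{2\delta}\Big(\int_s^{s+\delta}p(r)\,dr-\int_t^{t+\delta}p(r)\,dr\Big).
\end{align*}
\end{prop}

\begin{proof}
Integrate over $r\in[s,t]$ the identity
\[
w(s,r)\wedge w(r,r+2\delta)=p(r)+p(r+\delta)-w(r,r+\delta)\wedge w(r+\delta,r+2\delta),
\]
and divide by $2\delta$.
\end{proof}

\begin{lemma}\label{lem:key}
For $0\le s<t\le K$ and $0<\delta\le\min\{1,t-s\}$,
\[
\big|A_T(s,t)-A^\delta[W_T](s,t)-\rho_T(t-s)E_{T\delta}\big|\ll\delta^\eta(t-s)^{1-\eta}.
\]
In particular, $|A_T(s,t)|\ll t-s$.
\end{lemma}

\begin{proof}
By invariance of $\mu$,
\begin{equation}\label{eq:mean}
\int_\Lambda\Phi_\ell\,d\mu=\int_0^{2\ell}\min\{r,2\ell-r\}D(r)\,dr=2\ell(E_{2\ell}-E_\ell).
\end{equation}
Let $k\ge1$, $\delta_k=2^{-k}\delta$, $\ell=T\delta_k$ and $L=T(t-s)$. Apply
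Proposition~\ref{prop:double} to $W_T$ at scale $\delta_k$. By~\eqref{eq:hol}, the
boundary terms are $\ll\delta_k^{1/2}(t-s)^{1/2}\le\delta_k^\eta(t-s)^{1-\eta}$. The main
term equals
\[
\frac1{2\ell N(T)^2}\int_0^L\Phi_\ell\circ h_{Ts+r}\,dr .
\]
By~\eqref{H2} and~\eqref{eq:mean}, this is $\rho_T(t-s)(E_{2\ell}-E_\ell)$ up to an error
\[
\ll\frac{L\,N(\ell)^2}{\ell\,N(T)^2}\Big(\frac\ell L\Big)^\eta
=\frac{\rho_T}{\rho_\ell}\,\delta_k^\eta(t-s)^{1-\eta}\le\delta_k^\eta(t-s)^{1-\eta},
\]
where we used $\ell\le T$.

Now sum over $k\ge1$. Since $W_T$ is the integral of a bounded function,
$A^{\delta_k}[W_T]\to A_T$ by Lebesgue's differentiation theorem and dominated
convergence. Also $E_\ell\to0$ as $\ell\to0$. Both sums telescope, and the first estimate
follows.

For the second, take $\delta=\min\{1,t-s\}$. Then $|A^\delta[W_T](s,t)|\ll t-s$
by~\eqref{eq:hol}, and $E_\ell$ is bounded by~\eqref{H3}.
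\end{proof}

\subsection{Iterated WIP}

\begin{pfof}{Theorem~\ref{thm:crit}}
(a) Suppose that $W_{T_n}^{y_n}\to W$, and let $s<t\le K$. For fixed $\delta$ we have
$A^\delta[W_{T_n}^{y_n}]\to A^\delta[W]$ and $\rho_{T_n}E_{T_n\delta}\to\rho E$. By
Lemma~\ref{lem:key}, for $\delta\le\min\{1,t-s\}$,
\[
\limsup_{n\to\infty}\big|A_{T_n}^{y_n}(s,t)-A^\delta[W](s,t)-\rho(t-s)E\big|\ll\delta^\eta .
\]
Hence $A_{T_n}^{y_n}(s,t)$ is Cauchy in $n$, and $A^\delta[W](s,t)$ is Cauchy as
$\delta\to0$. Moreover,
\begin{equation}\label{eq:lim}
A_{T_n}^{y_n}(s,t)\to A[W](s,t)+\rho(t-s)E,\qquad
\big|A[W](s,t)-A^\delta[W](s,t)\big|\ll\delta^\eta .
\end{equation}
So $\bfW_{T_n}^{y_n}\to\bfL[W]$ pointwise. Chen's relation holds for $\bfW_T$, and the
uniform bounds hold by~\eqref{eq:hol} and Lemma~\ref{lem:key}. Both pass to the limit.

\vspace{1ex}\noindent
(b) By~(a) we can suppose that $\vartheta\le1$. Let $\delta=\vartheta^{1/2}$, so that
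$T\delta\ge\vartheta^{-1/2}$. Suppose that $t-s\ge\delta$. By~\eqref{eq:hol}
and~\eqref{H3},
\[
\big|A^\delta[W_T](s,t)-A^\delta[W](s,t)\big|\ll\vartheta/\delta,\qquad
|\rho_TE_{T\delta}-\rho E|\ll\vartheta+\vartheta^{\eta/2}.
\]
Together with Lemma~\ref{lem:key} and~\eqref{eq:lim}, this gives
\[
\big|A_T(s,t)-A[W](s,t)-\rho(t-s)E\big|\ll\vartheta^{\eta/2}.
\]
The left-hand side is also $\ll t-s$ by~(a), so the estimate holds for $t-s<\delta$ too.
Hence the first components of $\bfW_T$ and $\bfL[W]$ differ on $[s,t]$ by
$\ll\min\{\vartheta,(t-s)^{1/2}\}$, and the second components by
$\ll\min\{\vartheta^{\eta/2},t-s\}$. Interpolation yields~(b) with
$\kappa=\eta(1-2\alpha)/2$.

\vspace{1ex}\noindent
(c) The set of limit paths is the intersection over $m\ge1$ of the closures of the sets
$\{W_T^y:T\ge m,\ y\in\Lambda\}$. By the portmanteau theorem, $W$ lies in each of these
closures almost surely. Now $\bfW_{T_n}^y$ is a function of the path $W_{T_n}^y$, and
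by~(b), $\bfW_{T_n}^{y_n}\to\bfL[w]$ whenever $W_{T_n}^{y_n}\to w$. This is the hypothesis
of the extended continuous mapping theorem~\cite[Theorem~1.11.1]{VW}, which gives the
result.
\end{pfof}

\section{Horocycle flows}
\label{sec:horo}

Let $\Lambda=\Gamma\backslash\PSL(2,\R)$ be the unit tangent bundle of a compact hyperbolic
surface, with Haar probability measure $\mu$. The matrices
\[
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
act as vector fields on $\Lambda$. The horocycle flow $h_ty=y\exp(tU)$ and the geodesic
flow $g_sy=y\exp(sX)$ satisfy $g_s\circ h_t=h_{e^{-s}t}\circ g_s$.

We recall some standard facts, see~\cite{FF,Ravotti}. The flow $h_t$ is uniquely ergodic
and $g_s$ is mixing. The positive eigenvalues of the Casimir operator $\Box=-X^2+X-UV$ are
those of the Laplacian on the surface, so they are bounded away from $0$ and have no finite
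accumulation point. The operator $\Box$ commutes with the elliptic operator
$\Box-\frac12(U-V)^2$. Diagonalising the two together gives an orthonormal basis
$e_0=1,e_1,e_2,\dots$ of $L^2(\mu)$ of smooth real functions with
$\Box e_j=\lambda_je_j$. By Weyl's law and elliptic regularity, $|\lambda_j|$ and each norm
$\|e_j\|_{C^r}$ grow at most polynomially in $j$, while the coefficients of a smooth
function decay faster than any power of $j$.

Let $v\in C^\infty(\Lambda,\cE)$ with $\int_\Lambda v\,d\mu=0$. Write
$v=\sum_{j\ge1}c_je_j$ with $c_j\in\cE$, and set
\[
\sigma_j=\tfrac12+\sqrt{\tfrac14-\lambda_j},\qquad
\lambda_*=\inf\{\lambda_j:\lambda_j>0,\ c_j\neq0\}\in(0,\infty].
\]
When $\lambda_j>\frac14$ we take $\sigma_j=\frac12+i\omega_j$ with $\omega_j>0$. For
$z\in\Lambda$, define
\begin{equation}\label{eq:beta}
\beta_j^z(t)=(\sigma_je_j-Xe_j)_t(z)-\chi_j(h_tz)+\chi_j(z),\qquad
\chi_j=\int_0^\infty e^{-\sigma_js}\,Ve_j\circ g_{-s}\,ds .
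\end{equation}
Up to normalisation, these are the cocycles of~\cite{BF}. The formula resembles Gordin's
decomposition, with an integral along the geodesic flow in place of the sum over time.

Let $\theta(T)=(\omega_j\log T\bmod2\pi)_{\lambda_j>1/4}$, and let $\cG$ be the closure of
$\{\theta(T):T>0\}$ in the product of circles. This is a compact group, so each of its
points is a limit of $\theta(T_n)$ along some $T_n\to\infty$, and also along some
$T_n\to0$. For $T\ge1$, $\theta\in\cG$ and $z\in\Lambda$, define $N(T)$ and the path
$B^{\theta,z}$ as follows, where $\sigma_*=\frac12+\sqrt{\frac14-\lambda_*}$:
\[
\begin{array}{llll}
\text{(i)}&\lambda_*>\frac14: & N(T)=T^{1/2}, &
B^{\theta,z}=\sum_{\lambda_j>1/4}\omega_j^{-1}\Imm(e^{i\theta_j}\beta_j^z)\,c_j;\\[1ex]
\text{(ii)}&\lambda_*=\frac14: & N(T)=T^{1/2}(1+\log T), &
B^{\theta,z}=\sum_{\lambda_j=1/4}\beta_j^z\,c_j;\\[1ex]
\text{(iii)}&\lambda_*<\frac14: & N(T)=T^{\sigma_*}, &
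B^{\theta,z}=(2\sigma_*-1)^{-1}\sum_{\lambda_j=\lambda_*}\beta_j^z\,c_j.
\end{array}
\]
Thus $\rho=1$ in case~(i). In the other cases $\rho=0$, and $B^{\theta,z}$ does not depend
on $\theta$. Put $\zeta_T=(1+\log T)^{-1}$ in case~(ii) and $\zeta_T=T^{-1}$ otherwise. We
write $B^\theta$ for the process $z\mapsto B^{\theta,z}$ on $(\Lambda,\mu)$.

\begin{thm}\label{thm:horo}
Let $v\in C^\infty(\Lambda,\cE)$ with $\int_\Lambda v\,d\mu=0$. Then
\begin{itemize}
\item[(a)] The integral
\[
E=\frac12\int_0^\infty\!\!\int_\Lambda\big\{v\otimes(v\circ h_t)-(v\circ h_t)\otimes v\big\}\,d\mu\,dt
\]
converges absolutely in $t$, and \eqref{H1}--\eqref{H3} hold.
\item[(b)] Each $B^{\theta,z}$ is a limit path. There is $\kappa>0$ such that for all
$T\ge1$ and all $y\in\Lambda$,
\[
d_\alpha\big(\bfW_T^y,\bfL[B^{\theta(T),z}]\big)\ll\zeta_T^\kappa,\qquad z=g_{\log T}y .
\]
\item[(c)] Let $\nu$ be a probability measure absolutely continuous with respect to $\mu$.
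If $T_n\to\infty$ and $\theta(T_n)\to\theta$, then $\bfW_{T_n}\to_w\bfL[B^\theta]$ on
$(\Lambda,\nu)$. In cases~(ii) and~(iii), the convergence holds as $T\to\infty$.
\end{itemize}
\end{thm}

\begin{rmk}
The statements about the first component $W_T$ are known~\cite{BF,Ravotti}. Those about
$\BBW_T$ are new, as is the bound $|\BBW_T(0,1)|\ll1$. By Lyons' extension
theorem~\cite{Lyons98}, they imply corresponding bounds and asymptotics for iterated
ergodic integrals of every order. We make no claim about surfaces with cusps, or about the
time-one map $h_1$.
\end{rmk}

\subsection{Ergodic integrals}

The next lemma is a variant of~\cite[Theorem~1]{Ravotti}. We need it in a H\"older norm, so
we give the proof. Define
\[
I_j(s)=I_j(s;z,t)=(e_j)_{e^st}(g_{-s}z)=e^s\int_0^te_j(g_{-s}h_rz)\,dr .
\]
For a function of $(z,t)$, let $\|\cdot\|$ denote the supremum over $t\in[0,K+1]$ of the
$C^{1/4}$ norm in $z$.

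\begin{lemma}\label{lem:first}
For $j\ge1$ and $s\ge0$ we have $\|\beta_j\|\ll1$ and, in the norm $\|\cdot\|$,
\[
I_j(s)=\begin{cases}
\omega_j^{-1}e^{s/2}\Imm(e^{i\omega_js}\beta_j)+O(e^{s/4}) & \lambda_j>\frac14\\
se^{s/2}\beta_j+O(e^{s/2}) & \lambda_j=\frac14\\
(2\sigma_j-1)^{-1}e^{\sigma_js}\beta_j+O(e^{s/2}) & 0<\lambda_j<\frac14\\
O(e^{s/4}) & \lambda_j\le0
\end{cases}.
\]
The implied constants grow at most polynomially in $j$.
\end{lemma}

\begin{proof}
We drop the index $j$ and write $f=e_j$ and $\sigma'=1-\sigma$, so that
$\sigma\sigma'=\lambda$. Differentiating $I$ in $s$ has the effect of replacing $f$ by
$(1-X)f$. Since $(X^2-X+\lambda)f=-UVf$,
\[
I''-I'+\lambda I=-G,\qquad G(s)=Vf(g_{-s}h_tz)-Vf(g_{-s}z).
\]
The map $g_{-s}$ has Lipschitz constant $O(e^s)$, so $\|G(s)\|\ll e^{s/4}$. Let
\[
P(s)=I'(s)-\sigma'I(s)=(\sigma f-Xf)_{e^st}(g_{-s}z).
\]
Then $P'=\sigma P-G$, and so
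\begin{equation}\label{eq:P}
P(s)=e^{\sigma s}\beta+R(s),\qquad R(s)=\int_s^\infty e^{-\sigma(r-s)}G(r)\,dr ,
\end{equation}
where $\beta=P(0)-R(0)$ agrees with~\eqref{eq:beta}. As $\Ree\sigma\ge\frac12$, we have
$\|R(s)\|\ll e^{s/4}$ and $\|\beta\|\ll1$.

If $\lambda>\frac14$, then $I=\omega^{-1}\Imm P$ because $I$ is real. The numbers
$\omega_j$ are bounded away from $0$, so this proves the first case. In the remaining
cases we use
\[
I(s)=e^{\sigma's}I(0)+\int_0^se^{\sigma'(s-r)}\big(e^{\sigma r}\beta+R(r)\big)\,dr .
\]
If $0<\lambda\le\frac14$, then $\sigma'\le\frac12$. The terms involving $I(0)$ and $R$ are
$O(e^{s/2})$, and the term involving $\beta$ is integrated explicitly. If $\lambda\le0$,
then $\sigma\ge1$ and $\sigma'\le0$. Since $\sigma f-Xf$ has mean zero, unique ergodicity
gives $P(s)=o(e^s)$. So $\beta=0$ by~\eqref{eq:P}, and $\|I(s)\|\ll e^{s/4}$.
\end{proof}

By~\eqref{eq:P}, $\beta_j=\lim_{s\to\infty}e^{-\sigma_js}P(s)$. This yields the scaling
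relation
\begin{equation}\label{eq:scale}
\beta_j^{g_{-s}z}(e^st)=e^{\sigma_js}\beta_j^z(t),\qquad s\in\R .
\end{equation}

\begin{cor}\label{cor:equi}
There is $\eta>0$ such that for every $F\in C^{1/4}(\Lambda)$ with values in a Banach
space,
\[
\Big|L^{-1}F_L-\int_\Lambda F\,d\mu\Big|_\infty\ll L^{-\eta}\|F\|_{C^{1/4}}
\qquad\text{for all }L>0 .
\]
\end{cor}

\begin{proof}
We can suppose that $L\ge1$, that $F$ has mean zero and, by the Hahn--Banach theorem, that
$F$ is real. Take $t=1$, $s=\log L$ in Lemma~\ref{lem:first} and sum over $j$. This gives
$r\ge1$ and $\eta_0>0$ such that $|f_L|_\infty\ll L^{1-\eta_0}\|f\|_{C^r}$ for all smooth
$f$ of mean zero. Mollify $F$ at scale $\delta$ to get such an $f$ with
$|F-f|_\infty\ll\delta^{1/4}\|F\|_{C^{1/4}}$ and $\|f\|_{C^r}\ll\delta^{-r}\|F\|_{C^{1/4}}$.
Now take $\delta=L^{-\eta_0/(2r)}$.
\end{proof}

\subsection{Time reversal}

For smooth real $f,f'$ of mean zero, let $C_{f,f'}(t)=\int_\Lambda f\,(f'\circ h_t)\,d\mu$.
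By Ratner~\cite{Ratner}, there are $r\ge1$ and $\eta>0$ such that
\begin{equation}\label{eq:mix}
|C_{f,f'}(t)|\ll t^{-\eta}\|f\|_{C^r}\|f'\|_{C^r},\qquad t\ge1 .
\end{equation}
The odd part of $C_{f,f'}$ decays faster by a full power of $t$.

\begin{lemma}\label{lem:rev}
$|C_{f,f'}(t)-C_{f,f'}(-t)|\ll t^{-1-\eta}\|f\|_{C^{r+1}}\|f'\|_{C^{r+1}}$ for $t\ge1$.
\end{lemma}

\begin{proof}
We have
\[
\begin{pmatrix}1&0\\-2/t&1\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-2/t&1\end{pmatrix}
=-\begin{pmatrix}1&-t\\0&1\end{pmatrix}.
\]
So $\exp(-tU)=k\exp(tU)k$ in $\PSL(2,\R)$, where $k=\exp(-2V/t)$. By invariance of $\mu$,
\[
C_{f,f'}(-t)=C_{\tilde f,\tilde f'}(t),\qquad
\tilde f(y)=f(yk^{-1}),\quad\tilde f'(y)=f'(yk).
\]
The functions $\tilde f$ and $\tilde f'$ have mean zero. Also
$\|\tilde f-f\|_{C^r}\ll t^{-1}\|f\|_{C^{r+1}}$, and likewise for $f'$. Apply~\eqref{eq:mix}
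to the two terms on the right of
$C_{\tilde f,\tilde f'}-C_{f,f'}=C_{\tilde f-f,\tilde f'}+C_{f,\tilde f'-f'}$.
\end{proof}

\subsection{Iterated WIP for horocycle flows}

\begin{pfof}{Theorem~\ref{thm:horo}}
(a) Choose $\eta\le\frac12$ so that Corollary~\ref{cor:equi} and Lemma~\ref{lem:rev} hold.

Let $\ell=e^s\ge1$ and $J=v_\ell\circ g_{-s}=\sum_jI_j(s;\cdot,1)\,c_j$. By
Lemma~\ref{lem:first} and the definition of $N$,
\[
\|J\|_{C^{1/4}}\ll N(\ell).
\]
This proves~\eqref{H1}, the case $\ell\le1$ being trivial.

Since $g_s\circ h_{\ell t}=h_t\circ g_s$, we have $\Phi_\ell=\Psi\circ g_s$ with
$\Psi=J\wedge(J\circ h_1)$, and
\[
\frac1L\int_0^L\Phi_\ell\circ h_t\,dt=\frac\ell L\,\Psi_{L/\ell}\circ g_s .
\]
Now $\|\Psi\|_{C^{1/4}}\ll N(\ell)^2$, so~\eqref{H2} follows from
Corollary~\ref{cor:equi}. If $\ell\le1$, then $\|\Phi_\ell\|_{C^{1/4}}\ll\ell^2$, and the
corollary gives the bound $\ell^2L^{-\eta}\le N(\ell)^2(\ell/L)^\eta$.

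Finally,
\[
D(t)=\frac12\sum_{i,j\ge1}\big(C_{e_i,e_j}(t)-C_{e_i,e_j}(-t)\big)\,c_i\otimes c_j ,
\]
so $|D(t)|\ll(1+t)^{-1-\eta}$ by Lemma~\ref{lem:rev}. Hence $E=\int_0^\infty D(t)\,dt$
converges absolutely, and
\[
|E_\ell-E|\le\frac1\ell\int_0^\ell t|D(t)|\,dt+\int_\ell^\infty|D(t)|\,dt\ll\ell^{-\eta}.
\]

\noindent
(b) Let $z=g_{\log T}y$. Then $W_T^y(t)=N(T)^{-1}\sum_jI_j(\log T;z,t)\,c_j$. By
Lemma~\ref{lem:first} and discreteness of the positive spectrum, there is $\kappa_0>0$
such that
\begin{equation}\label{eq:WB}
\sup_{[0,K+1]}\big|W_T^y-B^{\theta(T),z}\big|\ll\zeta_T^{\kappa_0}.
\end{equation}
The series defining $B^{\theta,z}(t)$ converges uniformly for bounded $t$, so it is jointly
continuous in $(\theta,z,t)$. Given $\theta$ and $z$, choose $T_n\to\infty$ with
$\theta(T_n)\to\theta$, and let $y_n=g_{-\log T_n}z$. By~\eqref{eq:WB},
$W_{T_n}^{y_n}\to B^{\theta,z}$, so $B^{\theta,z}$ is a limit path. Also $\rho_T-\rho$ is
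bounded by a positive power of $\zeta_T$. The estimate now follows from~\eqref{eq:WB} and
Theorem~\ref{thm:crit}(b).

\vspace{1ex}\noindent
(c) Since $g_s$ is mixing, $(g_{\log T})_*\nu\to\mu$ weakly. By~\eqref{eq:WB} and continuity
of $B$, we have $W_{T_n}\to_wB^\theta$ on $(\Lambda,\nu)$. Apply Theorem~\ref{thm:crit}(c).
\end{pfof}

\section{Examples}
\label{sec:ex}

\subsection{The limit process for horocycle flows}

Let $f\ne0$ be a real eigenfunction of the Laplacian on the surface with eigenvalue
$\frac14+\omega^2$, $\omega>0$, and take $v=f$. This is case~(i). The correlation
$C_{f,f}(t)$ is $|f|_2^2$ times the spherical function at distance $r$, where
$\cosh r=1+\frac12t^2$. The asymptotics of spherical functions~\cite[Chapter~IV]{Helgason}
give
\[
C_{f,f}(t)=\Ree(c\,t^{-1+2i\omega})+O(t^{-3}),\qquad c\neq0 .
\]
So the correlations are not integrable, and
\[
\int_\Lambda W_T(1)^2\,d\mu=2\int_0^T\Big(1-\frac tT\Big)C_{f,f}(t)\,dt
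=c'+\Ree(c''T^{2i\omega})+o(1),\qquad c''\neq0 .
\]
As $W_T(1)$ is uniformly bounded, it does not converge in law as $T\to\infty$. Hence
subsequences are needed in Theorem~\ref{thm:horo}(c). It also follows that $B^\theta$ is
nonzero for some $\theta$, and then for all $\theta$ by~\eqref{eq:scale}.

The drift is nonzero in general. For instance, $v=(f,Uf)$ gives
$E^{12}=\int_0^\infty C_{f,f}'(t)\,dt=-|f|_2^2$.

The next result shows that the limit is outside the scope of It\^o calculus.

\begin{prop}
Suppose that $\cE=\R$, that we are in case~(i), and that $B^\theta$ is not identically
zero. Then $B^\theta$ is neither Gaussian nor a semimartingale.
\end{prop}

\begin{proof}
Choose $t_0$ with $\int B^\theta(t_0)^2\,d\mu>0$. This random variable is bounded and has
mean zero, so it is not Gaussian.

Choose $\delta_n\to0$ with $\theta(\delta_n)\to0$. Let $Q_n$ be the sum of the squared
increments of $B^\theta$ over the first $[1/\delta_n]$ consecutive intervals of length
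$\delta_nt_0$. The $Q_n$ are uniformly bounded by~\eqref{eq:hol}. The increments of
$B^\theta$ are stationary by~\eqref{eq:beta}, so by~\eqref{eq:scale},
\[
\int_\Lambda Q_n\,d\mu=[1/\delta_n]\,\delta_n\int_\Lambda B^{\theta+\theta(\delta_n)}(t_0)^2\,d\mu
\to\int_\Lambda B^\theta(t_0)^2\,d\mu>0 .
\]
Suppose that $B^\theta=M+A$, with $M$ a continuous local martingale and $A$ of finite
variation. Then $Q_n\to\langle M\rangle(t_0)$ in probability, so $\langle M\rangle\neq0$ with
positive probability. Also $\langle M\rangle$ is locally Lipschitz by~\eqref{eq:hol}. Write
$M$ as a Brownian motion run with the clock $\langle M\rangle$. For
$d\langle M\rangle$-almost every $t$, we have $\langle M\rangle'(t)>0$, the path $A$ is
differentiable at $t$, and the Brownian motion obeys the local law of the iterated
logarithm at time $\langle M\rangle(t)$. At such a $t$,
$\limsup_{r\downarrow0}r^{-1/2}|B^\theta(t,t+r)|=\infty$. This contradicts~\eqref{eq:hol}.
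\end{proof}

\subsection{Skew-shifts}

Theorem~\ref{thm:crit} does not require mixing. Let $\tau$ be badly approximable, so that
$\|q\tau\|_\Z\ge c/q$ for all $q\ge1$, where $\|\cdot\|_\Z$ is the distance to $\Z$. Let
$S(y_1,y_2)=(y_1+\tau,y_2+y_1)$ on $\T^2$. Let $h_t$ be the suspension flow on
$\Lambda=\T^2\times[0,1)$ with roof $1$ and Lebesgue measure $\mu$. We regard functions on
$\T^2$ as functions on $\Lambda$.

\begin{prop}\label{prop:skew}
Every $v\in C^\infty(\T^2,\cE)$ of mean zero satisfies \eqref{H1}--\eqref{H3} with
$N(\ell)=\sqrt\ell$ and $\eta=\frac12$.
\end{prop}

\begin{proof}
Write $\ee(x)=e^{2\pi ix}$. We use the following bound~\cite[Theorem~6]{FJK}: if $p,q$ are
coprime and $|\gamma-p/q|\le q^{-2}$, then
$\sup_\xi|\sum_{n<L}\ee(\gamma n^2+\xi n)|\ll Lq^{-1/2}+q^{1/2}$.
Let $\gamma=k\tau/2$ with $k\neq0$. Dirichlet's theorem gives such a fraction with $q\le L$
and $\|q\gamma\|_\Z\le1/L$, and then $q\ge cL/(2|k|)$. Hence a nontrivial character
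$\phi=\ee(my_1+ky_2)$ satisfies
\begin{equation}\label{eq:weyl}
\Big|\sum_{0\le n<L}\phi\circ S^n\Big|_\infty\le
\begin{cases}C\sqrt{|k|L}&k\neq0\\ \|m\tau\|_\Z^{-1}&k=0\end{cases},
\end{equation}
with $C$ independent of $m$ and $k$.

Expand $v$ in a Fourier series. It suffices to treat two nontrivial characters $\phi,\phi'$,
with constants that are polynomial in their frequencies $(m,k)$, $(m',k')$.
Hypothesis~\eqref{H1} follows from~\eqref{eq:weyl}.

For~\eqref{H2}, fix a height $r\in[0,1)$. On $\T^2\times\{r\}$, the functions $\phi_\ell$
and $\phi'_\ell\circ h_\ell$ are linear combinations of the $\phi\circ S^n$ and of the
$\phi'\circ S^n$ respectively, with $0\le n\le2\ell+1$. So their product has the form
$\psi=\ee((k+k')y_2)P(y_1)$, where $P$ is a trigonometric polynomial of degree
$J\ll\ell+1$ and $|P|_\infty\ll\min\{\ell,\ell^2\}$. Apply~\eqref{eq:weyl} to each term of
$\psi$ and use Cauchy--Schwarz. The points $j\tau$, $|j|\le J$, are $c/(2J)$-separated
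modulo $1$, so $\sum_{0<|j|\le J}\|j\tau\|_\Z^{-2}\ll J^2$. Whether or not $k+k'=0$, we
obtain
\[
\Big|\sum_{0\le i<n}\psi\circ S^i-n\int_{\T^2}\psi\Big|_\infty\ll(\sqrt{nJ}+J)\,|P|_2 .
\]
Integrate over $r$, allowing for an incomplete passage through the roof at each end of the
orbit. For $L\ge\max\{1,\ell\}$, the left-hand side of~\eqref{H2} is
\[
\ll\min\{\ell,\ell^2\}\,\big((\ell+1)/L\big)^{1/2}\ll\ell\,(\ell/L)^{1/2}.
\]
For $L\le1$ the trivial bound $\ell^2$ suffices.

For~\eqref{H3}, note that $C(t)=\int_\Lambda\phi\,(\phi'\circ h_t)\,d\mu$ is the linear
interpolation of its values at the integers. If $(k,k')\neq(0,0)$, then $C(t)=0$ for
$t\ge|m|+|m'|+1$. If $k=k'=0$, then $C(t+1)=\ee(m'\tau)C(t)$. In that case $C$ has first
and second primitives satisfying the same relation, and these are bounded. Either way,
$\int_0^\ell(1-t/\ell)C(t)\,dt$ converges with error $O(\ell^{-1})$.
\end{proof}

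Limit laws for the ergodic sums of skew-shifts, along subsequences, are studied
in~\cite{GriffinMarklof}. By Theorem~\ref{thm:crit}(c), for badly approximable $\tau$ the
iterated WIP holds along every subsequence along which the WIP holds.

\section{Application to homogenisation}
\label{sec:fs}

Let $x_T^y$ be the solution of
\begin{equation}\label{eq:fs}
\dot x=a(x,h_{Tt}y)+\frac{T}{N(T)}\,b(x,h_{Tt}y),\qquad x(0)=\xi\in\R^d .
\end{equation}
When $N(T)=\sqrt T$, this is~\eqref{eq:intro} with $T=\eps^{-2}$. We regard
$u(y)=a(\cdot,y)$ and $v(y)=b(\cdot,y)$ as observables with values in a separable closed
subspace $\cE$ of $C_b^4(\R^d,\R^d)$. Then a limit path $W$ is a time-dependent vector
field. Define $\Xi_x:\cE\otimes\cE\to\R^d$ by $\Xi_x(\phi\otimes\psi)=D\psi(x)\phi(x)$, so
that $\Xi_x(\phi\wedge\psi)=\frac12[\phi,\psi](x)$. Put $\bar a=\int_\Lambda u\,d\mu$.

Following the usual definition for rough differential equations~\cite[Section~8.7]{FH}, we
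say that a path $X$ solves
\begin{equation}\label{eq:RDE}
dX=\tilde a(X)\,dt+W(X,\circ\,dt),\qquad X(0)=\xi,
\end{equation}
if, uniformly on bounded time intervals,
\[
X(s,t)=\tilde a(X(s))(t-s)+W(s,t)(X(s))+\Xi_{X(s)}\BBS[W](s,t)+o(t-s).
\]

\begin{thm}\label{thm:homog}
Let $h_t$ be the horocycle flow on a compact hyperbolic surface. Let
$a,b:\R^d\times\Lambda\to\R^d$ be smooth and bounded, with bounded derivatives of all
orders, and suppose that $\int_\Lambda b(x,y)\,d\mu(y)=0$ for all $x$. Define $N$, $\zeta_T$
and $B^{\theta,z}$ from $v$ as in Section~\ref{sec:horo}. Let $\tilde a$ be given
by~\eqref{eq:drift} in case~(i), and let $\tilde a=\bar a$ in cases~(ii) and~(iii). Then
\begin{itemize}
\item[(a)] The integral in~\eqref{eq:drift} converges absolutely in $t$.
Equation~\eqref{eq:RDE} with $W=B^{\theta,z}$ has a unique solution $X^{\theta,z}$.
\item[(b)] There is $\kappa>0$ such that for all $T\ge1$ and all $y\in\Lambda$,
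\[
\sup_{[0,K]}\big|x_T^y-X^{\theta(T),z}\big|\ll\zeta_T^\kappa,\qquad z=g_{\log T}y .
\]
\item[(c)] Let $y$ have a law that is absolutely continuous with respect to $\mu$, and let
$z$ have law $\mu$. If $T_n\to\infty$ and $\theta(T_n)\to\theta$, then
$x_{T_n}^y\to_wX^{\theta,z}$ in $C([0,\infty),\R^d)$. In cases~(ii) and~(iii), the
convergence holds as $T\to\infty$.
\end{itemize}
\end{thm}

\begin{rmk}
The speed of the fast flow may depend on both variables. Suppose that
$\dot y=T\gamma(x,y)^{-1}U$, where $\gamma$ is smooth, bounded with all its derivatives, and
$\inf\gamma>0$. Replace the centring condition by $\int_\Lambda\gamma b\,d\mu=0$. Introduce
a new time $r$ by $dt=\gamma\,dr$. As a function of $r$, the pair $(x,t)$
solves~\eqref{eq:fs} in $\R^{d+1}$ with coefficients $(\gamma a,\gamma)$ and $(\gamma b,0)$.
Theorem~\ref{thm:homog} applies to this system, and $x$ is recovered by inverting the
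bi-Lipschitz function $r\mapsto t$. In particular, smooth time-changes of horocycle flows
are covered.
\end{rmk}

We deduce Theorem~\ref{thm:homog} from a statement in the setting of
Section~\ref{sec:crit}. By Proposition~\ref{prop:skew}, it applies to skew-shifts as well.

\begin{lemma}\label{lem:homog}
Suppose that $v$ satisfies \eqref{H1}--\eqref{H3}, and that $u$ is bounded and measurable
with $|u_L-L\bar a|_\infty\ll L^{1-\eta}$ for $L\ge1$. Let
$\tilde a(x)=\bar a(x)+\rho\,\Xi_xE$. For each limit path $W$, equation~\eqref{eq:RDE} has a
unique solution $X[W]$. There is $\kappa>0$ such that
\[
\sup_{[0,K]}|x_T^y-X[W]|\ll\vartheta^\kappa,
\]
with $\vartheta$ as in Theorem~\ref{thm:crit}(b).
\end{lemma}

\begin{proof}
Define $F:\R^d\to L(\cE,\R^d)$ by $F(x)\phi=\phi(x)$. Then $F\in C^3_b$. Hence for each
$\alpha$-H\"older rough path $\bfZ$ over $\cE$, the equation $dx=F(x)\,d\bfZ$, $x(0)=\xi$,
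has a unique solution, and on bounded sets of rough paths the solution is Lipschitz in
$\bfZ$ with respect to $d_\alpha$~\cite[Theorems~8.3--8.5]{FH}.

Let $Y_T(t)=T^{-1}u_{Tt}(y)$ and $Y(t)=t\bar a$. These paths are uniformly Lipschitz, and
$\sup_{[0,K]}|Y_T-Y|\ll T^{-\eta}$. By interpolation, $\|Y_T-Y\|_{C^{3/4}}\ll T^{-\eta/4}$.

Equation~\eqref{eq:fs} is $dx=F(x)\,d\bfZ_T$, where $\bfZ_T$ has first component
$W_T+Y_T$ and second component
\[
\BBW_T(s,t)+\int_s^t\big\{W_T(s,r)\otimes dY_T(r)+Y_T(s,r)\otimes dW_T(r)
+Y_T(s,r)\otimes dY_T(r)\big\}.
\]
Define $\bfZ$ by the same formulas from $\bfL[W]$ and $Y$, using Young integrals. Since
$\alpha+\frac34>1$, Young's inequality shows that each of the three integrals is a bounded
bilinear function of the $C^\alpha$ and $C^{3/4}$ paths involved, of size
$O(|t-s|^{\alpha+3/4})$. By Theorem~\ref{thm:crit}, $\bfZ_T$ and $\bfZ$ lie in a bounded
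set, and
\[
d_\alpha(\bfZ_T,\bfZ)\ll d_\alpha(\bfW_T,\bfL[W])+T^{-\eta/4}\ll\vartheta^\kappa
\]
for some $\kappa>0$. So $x_T^y$ is within $O(\vartheta^\kappa)$ of the solution of
$dX=F(X)\,d\bfZ$.

Finally, the components of $\bfZ$ on $[s,t]$ are $W(s,t)+(t-s)\bar a$ and
$\BBS[W](s,t)+\rho(t-s)E+o(t-s)$. Hence $dX=F(X)\,d\bfZ$ is the same equation
as~\eqref{eq:RDE}.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:homog}}
The maps $u$ and $v$ are smooth from $\Lambda$ to $C^4_b(\R^d,\R^d)$, and we take $\cE$ to
be the closed span of their ranges. The hypotheses of Lemma~\ref{lem:homog} hold by
Theorem~\ref{thm:horo}(a) and Corollary~\ref{cor:equi}. Moreover,
\[
\Xi_xE=\int_0^\infty\Xi_xD(t)\,dt
=\frac12\int_0^\infty\!\!\int_\Lambda\big[b(\cdot,y),b(\cdot,h_ty)\big](x)\,d\mu(y)\,dt ,
\]
and the integral converges absolutely in $t$. This identifies $\tilde a$ and proves~(a).
Part~(b) follows from Lemma~\ref{lem:homog} and~\eqref{eq:WB}.

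By Lemma~\ref{lem:homog}, $x_{T_n}^{y_n}\to X[W]$ whenever $W_{T_n}^{y_n}\to W$. Hence
$X[W]$ depends continuously on the limit path $W$, and so $X^{\theta,z}$ is continuous in
$(\theta,z)$. Part~(c) now follows from~(b), since the law of $g_{\log T}y$ converges
weakly to $\mu$.
\end{pfof}

\end{document}
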